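\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ttt}{\mathbf{t}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{headthm}{Theorem}
\renewcommand{\theheadthm}{\Alph{headthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
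\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}

\title{Mixed Segre zeta functions via projective degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Cid-Ruiz's theorems on the rationality and the log-concavity of mixed Segre zeta functions.
Divide each generator of each ideal by a general form of the same degree, and use the quotients to define a rational map to a product of projective spaces.
We show that the projective degrees of this map are the coefficients of the numerator of $1-\zeta$, and we deduce both theorems from this formula.
Its proof uses only intersection numbers of Cartier divisors.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ and homogeneous ideals $I_1,\ldots,I_m$ of $R=\kk[x_0,\ldots,x_n]$.
For every $N\ge n$ these ideals cut out subschemes of $\PP^N$, to which the construction of Kleiman and Thorup \cite{KT} attaches a \emph{mixed Segre class} of each type $\alpha\in\NN^m$.
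The degree $a_\alpha$ of this class is the same for all $N\ge\max(n,|\alpha|)$.
Cid-Ruiz \cite{CR} calls
$$
\zeta \;=\; \zeta_{I_1,\ldots,I_m}(t_1,\ldots,t_m)\;=\;\sum_{\alpha\in\NN^m}a_\alpha\,\ttt^\alpha
$$
the \emph{mixed Segre zeta function}; for $m=1$ it is the Segre zeta function of Aluffi \cite{Al17}.
Choose nonzero homogeneous generators $f_{i,0},\ldots,f_{i,r_i}$ of $I_i$, put $d_{i,j}=\deg f_{i,j}$, and define
$$
D\;:=\;\prod_{i=1}^m\prod_{j=0}^{r_i}(1+d_{i,j}t_i),\qquad P\;:=\;D\,\zeta,\qquad Q\;:=\;D\,(1-\zeta).
$$
A priori, $P$ and $Q$ are power series.
(For zero generators and zero ideals, see Remark~\ref{rem_zero}.)
The purpose of this note is to give a simpler proof of the two main results of \cite{CR}.

\begin{headthm}[Cid-Ruiz; Theorem~\ref{thm_rational}]\label{thmA}
The series $P$ is a polynomial in $\NN[t_1,\ldots,t_m]$.
In particular, $\zeta=P/D$ is rational.
\end{headthm}

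\begin{headthm}[Cid-Ruiz; Theorem~\ref{thm_Lorentzian}]\label{thmB}
The numerator $Q$ of $1-\zeta=Q/D$ has a denormalized Lorentzian homogenization.
\end{headthm}

In \cite{CR}, Theorem~\ref{thmB} is stated over an algebraically closed field.
This makes no difference, because $\zeta$ is unchanged by field extension.
We derive both theorems from one formula, which to our knowledge is new even for $m=1$.

\begin{headthm}[Theorem~\ref{thm_formula}]\label{thmC}
Let $\kk$ be algebraically closed and $N\ge n$.
Choose, one after another, general forms $g_{i,j}\in\kk[x_0,\ldots,x_N]$ of degree $d_{i,j}$, and consider the rational map
$$
\Phi:\PP^N\dashrightarrow\PP^{r_1}\times\cdots\times\PP^{r_m}
\quad\text{ with $i$-th component }\quad
\left(\frac{f_{i,0}}{g_{i,0}}:\cdots:\frac{f_{i,r_i}}{g_{i,r_i}}\right).
$$
For $|\alpha|\le N$, the projective degree of $\Phi$ of type $\alpha$ is the coefficient of $\ttt^\alpha$ in $Q$.
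If the coordinate $1$ is appended to every component of $\Phi$, the projective degree becomes the coefficient of $\ttt^\alpha$ in $D$.
\end{headthm}

The deductions are immediate.
The projective degrees of $\Phi$ vanish when some $\alpha_i>r_i$, so $Q$ is a polynomial.
They cannot decrease when coordinates are appended, so $P=D-Q$ is nonnegative.
They are the coefficients of a volume polynomial, up to factorials, so the theorem of Br\"and\'en and Huh \cite{BH} applies.
Theorem~\ref{thmC} is proved one generator at a time: adjoining $f_{i,j}/g_{i,j}$ to the $i$-th ideal sheaf multiplies $1-\zeta$ by $1+d_{i,j}t_i$ (Lemma~\ref{lem_key}).
The reason is that two disjoint divisors have zero intersection.

\smallskip

The proof of rationality in \cite[\S\S4--5]{CR}, like the one in \cite{Al17}, compares Chow classes on projective bundles under a rational projection.
For one ideal, Aluffi also sketches a shortcut to rationality through the Fulton--MacPherson product \cite[\S2]{Al17}.
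Nonnegativity is obtained in \cite{CR} from the positivity of Chern classes of globally generated bundles.
Log-concavity comes from a third argument \cite[Proposition~6.2]{CR}, which turns such Chern classes into intersection numbers on a product of projectivized kernel bundles.
Related Chern class results appear in \cite{Al24,BEST}, and the recent treatments in \cite[Theorem~3.1]{ND} and \cite[Proposition~2.10]{NW} also use kernel bundles.
None of these steps is needed here: we use no higher Chern classes, no projective bundle formula and no joins of Chow classes.
We start from the definition of mixed Segre classes and assume no result of \cite{CR}.
The one deep input is the Lorentzian property of volume polynomials, on which \cite{CR} also relies.

\smallskip

Several ingredients are not ours.
The blow-up formula, the decomposition of cycles behind it, and the hyperplane argument for the existence of $\zeta$ come from \cite{KT} and \cite[\S\S3, 5]{CR}; Proposition~\ref{prop_blowup} gives a brief proof of the case we need.
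For generators of a single degree, Aluffi \cite[Proposition~3.1]{Al03} expressed the Segre class through the projective degrees of the different map $(f_0:\cdots:f_r)$, and \cite[\S3.1]{CR} has the mixed version.
Separating two divisors by blowing up their intersection is the device of \cite[\S2.4]{Fu}.
Finally, absorbing unequal degrees into auxiliary factors is close in spirit to the standardization of gradings in \cite{MP,CCMM,CCC}.

\medskip

\noindent\textbf{Outline.}
Section~\ref{sect_prelim} collects the standard facts we use.
Section~\ref{sect_blowup} expresses $1-\zeta$ through intersection numbers on a blow-up.
Theorem~\ref{thmC} is proved in Section~\ref{sect_adjoin}, and Theorems~\ref{thmA} and~\ref{thmB} in Section~\ref{sect_main}.
Section~\ref{sect_examples} contains two examples.

\section{Preliminaries}\label{sect_prelim}

Varieties are integral, and divisors are Cartier.
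For $\alpha\in\NN^m$ we write $|\alpha|=\sum\alpha_i$, $\alpha!=\prod\alpha_i!$ and $\ttt^\alpha=\prod t_i^{\alpha_i}$, and likewise $L^\alpha=\prod L_i^{\alpha_i}$ for divisors $L_1,\ldots,L_m$.
The unit vectors of $\NN^m$ are $\ee_1,\ldots,\ee_m$.
We use the same letter for a divisor and its pull-backs, and $H$ is the hyperplane class of $\PP^N$.

\begin{chunk}[Intersection numbers; see {\cite[Chapter~2]{Fu}, \cite[\S VI.2]{Ko}}]\label{ch_int}
Let $Y$ be a projective scheme of pure dimension $N$.
The number $(M_1\cdots M_N)_Y$ is the degree of $c_1(\OO(M_1))\cdots c_1(\OO(M_N))\smallfrown[Y]$.
It is symmetric and multilinear, is additive in the cycle $[Y]$, and satisfies the projection formula.
It equals the coefficient of $u_1\cdots u_N$ in the polynomial $\chi\big(Y,\OO(\sum u_iM_i)\big)$, so it is invariant under field extension and constant in flat projective families over a connected base.
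On a variety, it is nonnegative if $M_1$ is effective and $M_2,\ldots,M_N$ are base-point-free.
\end{chunk}

\begin{chunk}[Degrees of fractional ideals]\label{ch_frac}
A \emph{fractional ideal} on $X=\PP^N$ is a nonzero coherent $\OO_X$-submodule of the constant sheaf $\kk(X)$.
A \emph{model} for a sequence $\underline\JJ=(\JJ_1,\ldots,\JJ_m)$ of fractional ideals is a projective variety $Y$ with a birational morphism to $X$ such that
$$
\JJ_i\OO_Y\;=\;\OO_Y(L_i)\;\subset\;\kk(X)
$$
for some divisors $L_1,\ldots,L_m$ on $Y$.
To get a model, clear denominators and blow up the product of the resulting ideals.
Any two models, even of different sequences, are dominated by a common one.
Hence, by the projection formula, the following do not depend on $Y$:
$$
\delta_\alpha(\underline\JJ)\;:=\;\big(H^{N-|\alpha|}L^\alpha\big)_Y
\qquad\text{and}\qquad
G(\underline\JJ)\;:=\;\sum_{|\alpha|\le N}\delta_\alpha(\underline\JJ)\,\ttt^\alpha .
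$$
For instance, $G(\OO_X,\ldots,\OO_X)=1$.

Suppose that each $\JJ_i$ is generated by rational functions $\varphi_{i,0},\ldots,\varphi_{i,r_i}$.
These are then global sections generating $\OO_Y(L_i)$, so $\OO_Y(L_i)$ is the pull-back of $\OO(1)$ under a morphism $Y\to\PP^{r_i}$.
In this case $\delta_\alpha(\underline\JJ)$ is the \emph{projective degree} of type $\alpha$ of the rational map with components $(\varphi_{i,0}:\cdots:\varphi_{i,r_i})$.
\end{chunk}

\begin{chunk}[Lorentzian polynomials; see \cite{BH}]\label{ch_Lor}
A homogeneous polynomial $\sum c_\beta\ttt^\beta$ is \emph{denormalized Lorentzian} if its normalization $\sum c_\beta\ttt^\beta/\beta!$ is Lorentzian.
We need two facts.
First, partial derivatives and positive multiples of Lorentzian polynomials are Lorentzian, directly from \cite[Definition~2.1]{BH}.
Second, if $M_0,\ldots,M_m$ are nef divisors on an $N$-dimensional projective variety $Y$ over an algebraically closed field, then the volume polynomial $\big((t_0M_0+\cdots+t_mM_m)^N\big)_Y$ is Lorentzian \cite[Theorem~4.6]{BH}.
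\end{chunk}

\section{Mixed Segre classes and the blow-up formula}\label{sect_blowup}

In this section we recall the definition of $\zeta$ and rewrite it in the notation of \S\ref{ch_frac}.

\begin{setup}\label{setup}
Keep the notation of the introduction.
Let $N\ge n$ and $X=\PP^N$.
Let $\II_i\subset\OO_X$ be the ideal sheaf generated by $I_i$.
Put $\underline\II=(\II_1,\ldots,\II_m)$, $\II=\II_1\cdots\II_m$ and $Z=V(\II)$.
The symbol $\equiv$ means that two power series agree in total degrees at most $N$.
\end{setup}

\begin{definition}[{\cite{KT}, \cite[\S3]{CR}}]\label{def_Segre}
Let $z$ be the coordinate of $\AAA^1$.
On $X\times\AAA^1$ put $\KK_i=(\II_i,z)$ and $\KK=\KK_1\cdots\KK_m$.
Let $\widehat B$ be the blow-up of $\KK$, and write $\KK_i\OO_{\widehat B}=\OO(\widehat L_i)$.
Let $W\subset\widehat B$ be the subscheme defined by $(\II,z)$.
It has the same support as the exceptional divisor, so it is empty or of pure dimension $N$.
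The \emph{mixed Segre class} of type $\alpha$ is the push-forward of $\widehat L^\alpha\smallfrown[W]$ to $Z$.
For $|\alpha|\le N$, its degree in $\PP^N$ is therefore
$$
a_\alpha\;=\;\big(H^{N-|\alpha|}\widehat L^\alpha\big)_W .
$$
\end{definition}

In \cite{CR}, the scheme $\widehat B$ is presented through the multi-Rees algebra of $\KK_1,\ldots,\KK_m$, whose diagonal is the Rees algebra of $\KK$.
There $W$ and $\OO(\widehat L_i)$ are denoted by $P_Z$ and $\OO(\ee_i)$.
The whole construction commutes with field extension, so \emph{from now on we assume that $\kk$ is algebraically closed}.

\begin{proposition}[Blow-up formula]\label{prop_blowup}
The number $a_\alpha$ does not depend on $N\ge\max(n,|\alpha|)$, and
$$
1-\zeta\;\equiv\;G(\underline\II).
$$
\end{proposition}

\begin{proof}
Let $S$ be the fibre of $\widehat B\to\AAA^1$ over $0$, and let $B$ be the blow-up of $X$ along $\II$, which is a model for $\underline\II$.
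We first show that $[S]=[W]+[B]$.

Over an affine open set $\Spec T\subset X$, let $J\subset T$ and $K\subset T[z]$ correspond to $\II$ and $\KK$.
Setting $z=0$ gives a retraction of Rees algebras $T[z][K\tau]\to T[J\tau]$, which embeds $B$ in $S$.
Since $K=J+(K\cap(z))$, its kernel is generated by $z$ and the elements $h\tau$ with $h\in K\cap(z)$.
At a point of $S\setminus B$, some such $h\tau$ does not vanish, and there $J\OO\subset K\OO=h\OO\subset z\OO$.
So $S=W$ as schemes away from $B$.
The only generic point of $S$ lying in $B$ is that of $B$.
It lies over $X\setminus Z$, where $S=B$ and $W$ is empty.
This proves that $[S]=[W]+[B]$.

The variety $\widehat B$ dominates $\AAA^1$, hence is flat over it.
The fibre over $1$ is $X$, and every $\widehat L_i$ is trivial on it.
So $(H^{N-|\alpha|}\widehat L^\alpha)_S$ equals $1$ for $\alpha=0$ and vanishes otherwise.
Since $\KK_i\OO_{\widehat B}$ restricts to $\II_i\OO_B$, the decomposition of $[S]$ gives
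$$
1\;=\;\sum_{|\alpha|\le N}a_\alpha\ttt^\alpha\;+\;G(\underline\II).
$$

Finally, passing from $N$ to $N+1$ adjoins a free variable $x_{N+1}$ to the Rees algebra of $I_1\cdots I_m$.
Thus $B$ is the divisor $x_{N+1}=0$, of class $H$, on the corresponding blow-up of $\PP^{N+1}$, and the line bundles $\II_i\OO$ are compatible with restriction.
Hence $\delta_\alpha(\underline\II)$ does not change for $|\alpha|\le N$, and neither does $a_\alpha$.
\end{proof}

\section{Adjoining a fraction}\label{sect_adjoin}

The next lemma is the heart of the proof.
It produces one factor of $D$.

\begin{lemma}\label{lem_key}
Let $\underline\JJ$ be a sequence of fractional ideals on $X=\PP^N$, and let $f$ be a nonzero form of degree $d$ with $\OO_X(-\dv f)\subset\JJ_i$.
For a nonzero form $g$ of degree $d$, let $\underline\JJ'$ be obtained from $\underline\JJ$ by replacing $\JJ_i$ with $\JJ_i'=\JJ_i+\OO_X\cdot f/g$.
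Then, for all $g$ in a dense open set,
$$
G(\underline\JJ')\;\equiv\;(1+d\,t_i)\,G(\underline\JJ).
$$
\end{lemma}

\begin{proof}
On a model $Y$ for $\underline\JJ$, put
$$
L=L_i,\qquad A=L+\dv f,\qquad C=\dv g .
$$
The hypothesis implies that $A$ is effective.
Pick a closed point on each component of $A$, and take any nonzero $g$ that vanishes at none of their images in $X$.
Then $A\cap C$ has codimension at least two in $Y$.

Let $Y'\to Y$ be the blow-up of the scheme $A\cap C$, with exceptional divisor $F$.
On $Y'$ we have $\OO(-A)+\OO(-C)=\OO(-F)$, so $A-F$ and $C-F$ are disjoint effective divisors.
Since $\dv(f/g)=A-L-C$,
$$
\JJ_i'\OO_{Y'}\;=\;\OO(L)+\OO(L+C-A)\;=\;\OO(L+C)\cdot\big(\OO(-C)+\OO(-A)\big)\;=\;\OO(L+C-F).
$$
Thus $Y'$ is a model for $\underline\JJ'$, with $L$ replaced by $L'=L+C-F$.
Now $L'\sim A-F$ and $L'-L=C-F$, so disjointness gives $L'\cdot(L'-L)=0$.
Inside any intersection number we may therefore substitute
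$$
(L')^k\;=\;L'\cdot L^{k-1}\;=\;(L+dH-F)\cdot L^{k-1}\qquad(k\ge1).
$$
The image of $F$ in $Y$ has codimension at least two.
By the projection formula, the product of $F$ with $N-1$ divisors pulled back from $Y$ is zero.
Hence
$$
\delta_\alpha(\underline\JJ')\;=\;\delta_\alpha(\underline\JJ)+d\,\delta_{\alpha-\ee_i}(\underline\JJ)\qquad\text{if }\alpha_i\ge1,
$$
while $\delta_\alpha(\underline\JJ')=\delta_\alpha(\underline\JJ)$ if $\alpha_i=0$.
\end{proof}

In view of \S\ref{ch_frac}, the following is a restatement of Theorem~\ref{thmC}.

\begin{theorem}\label{thm_formula}
Assume Setup~\ref{setup}.
For successively chosen general forms $g_{i,j}$ of degree $d_{i,j}$, the fractional ideals
$$
\JJ_i\;=\;\sum_{j=0}^{r_i}\OO_X\cdot\frac{f_{i,j}}{g_{i,j}}
\qquad\text{and}\qquad
\JJ_i^+\;=\;\OO_X+\JJ_i
$$
satisfy $G(\underline\JJ)\equiv Q$ and $G(\underline\JJ^+)\equiv D$.
\end{theorem}

\begin{proof}
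Start with the two sequences $\underline\II$ and $(\OO_X,\ldots,\OO_X)$, for which $G\equiv1-\zeta$ and $G=1$, respectively.
For each pair $(i,j)$ in turn, adjoin $f_{i,j}/g_{i,j}$ to the $i$-th entry of both sequences, with $g_{i,j}$ general for both.
Lemma~\ref{lem_key} applies at every step, because these entries always contain $\II_i\supset\OO_X(-\dv f_{i,j})$.
Altogether, $G$ is multiplied by $D$.
The final entries are $\II_i+\JJ_i$ and $\JJ_i^+$.
Moreover $\II_i\subset\JJ_i$, since $\dv f_{i,j}\ge\dv(f_{i,j}/g_{i,j})$.
\end{proof}

\section{Rationality and log-concavity}\label{sect_main}

We now read off Theorems~\ref{thmA} and~\ref{thmB}.
Write $Q=\sum Q_\alpha\ttt^\alpha$ and $D=\sum D_\alpha\ttt^\alpha$.
Given $N\ge n$, take a common model $Y$ for the two sequences of Theorem~\ref{thm_formula}, with $\JJ_i\OO_Y=\OO(L_i)$ and $\JJ_i^+\OO_Y=\OO(M_i)$.
By \S\ref{ch_frac}, all $L_i$ and $M_i$ are base-point-free.
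The theorem says that
\begin{equation}\label{eq_coeff}
Q_\alpha\;=\;\big(H^{N-|\alpha|}L^\alpha\big)_Y
\qquad\text{and}\qquad
D_\alpha\;=\;\big(H^{N-|\alpha|}M^\alpha\big)_Y
\qquad\text{for }|\alpha|\le N.
\end{equation}

\begin{theorem}[Rationality]\label{thm_rational}
We have $Q_\alpha=0$ whenever some $\alpha_i>r_i$, and $Q_\alpha\le D_\alpha$ for all $\alpha$.
Consequently $P=D-Q$ belongs to $\NN[t_1,\ldots,t_m]$.
\end{theorem}

\begin{proof}
Fix $\alpha$ and use \eqref{eq_coeff} with $N\ge\max(n,|\alpha|)$.
Since $\OO(L_i)$ is pulled back from $\PP^{r_i}$, every intersection number containing $L_i^{r_i+1}$ is zero.
This is the first claim.
Since $\JJ_i\subset\JJ_i^+$, the divisor $M_i-L_i$ is effective.
Pass from $Q_\alpha$ to $D_\alpha$ by replacing the factors $L_i$ with $M_i$ one at a time.
Each step adds the product of an effective divisor with $N-1$ base-point-free ones, which is nonnegative.
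\end{proof}

\begin{theorem}[Log-concavity]\label{thm_Lorentzian}
For every $e\ge\deg Q$, the polynomial $\sum_{|\alpha|\le e} Q_\alpha\,t_0^{e-|\alpha|}\ttt^\alpha$ is denormalized Lorentzian.
\end{theorem}

\begin{proof}
Take $N\ge\max(n,e)$.
By \eqref{eq_coeff} and the multinomial theorem,
$$
\sum_{|\alpha|\le e} Q_\alpha\,\frac{t_0^{N-|\alpha|}}{(N-|\alpha|)!}\,\frac{\ttt^\alpha}{\alpha!}
\;=\;\frac1{N!}\,\big((t_0H+t_1L_1+\cdots+t_mL_m)^N\big)_Y .
$$
Base-point-free divisors are nef, so this polynomial is Lorentzian by \S\ref{ch_Lor}.
Applying $\partial_{t_0}^{N-e}$ gives the normalization of the polynomial in the statement.
\end{proof}

\begin{remark}\label{rem_zero}
Theorems~\ref{thmA} and~\ref{thmB} remain true if $0$ is admitted as a generator, with any assigned degree $d\ge0$.
If some $I_i$ is zero, then $W$ is the whole fibre $S$.
The flatness argument in Proposition~\ref{prop_blowup} then gives $\zeta=1$, so $P=D$ and $Q=0$.
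Otherwise, a zero generator of $I_i$ just multiplies $P$ and $Q$ by $1+dt_i$, and products of denormalized Lorentzian polynomials are denormalized Lorentzian \cite[Corollary~3.8]{BH}.
\end{remark}

\section{Examples}\label{sect_examples}

Theorem~\ref{thmC} lets us compute small cases by inspection.

\begin{example}
Let $m=1$ and $I_1=(x_0^2x_1^2,\,x_0^2x_2^3)$.
With a general quartic $g$ and a general quintic $g'$, we have
$$
\Phi\;=\;\big(x_0^2x_1^2/g\,:\,x_0^2x_2^3/g'\big)\;=\;\big(x_1^2g'\,:\,x_2^3g\big).
$$
This is a pencil of degree $7$ without fixed components.
Hence $Q=1+7t$ and
$$
\zeta\;=\;1-\frac{1+7t}{(1+4t)(1+5t)}\;=\;\frac{2t+20t^2}{(1+4t)(1+5t)},
$$
in agreement with \cite[\S7]{CR}.
\end{example}

\begin{example}
Let $I_1=I_2=(x_0,x_1)$.
Since $r_1=r_2=1$, it suffices to take $N=2$.
Each component of $\Phi$ is a pencil of conics $(x_0g':x_1g)$, with its own general linear forms $g,g'$.
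The two pencils have exactly one base point in common, namely $(0:0:1)$.
General members meet transversally there, which leaves $4-1=3$ moving intersections.
Therefore
$$
1-\zeta\;=\;\frac{1+2t_1+2t_2+3t_1t_2}{(1+t_1)^2(1+t_2)^2}.
$$
\end{example}

\end{document}
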